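# Complete classification of directed 0-extension problems and of valued CSPs containing a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai and Mizutani gave sufficient conditions for NP-hardness of the minimum 0-extension problem on a directed metric, and settled the cases of modular lattices and stars. We give an explicit necessary and sufficient condition for tractability, valid for every directed metric and testable with $O(|T|^4)$ operations on a terminal set $T$. We deduce it from a more general classification, covering 0-extension on any metric with any finite set of additional cost functions of any arities.

## 1. Introduction

A *directed metric* on a finite set $T$ is a function $\mu:T^2\to\mathbb Q_{\ge0}$ that satisfies the triangle inequality, $\mu(x,x)=0$, and $\mu(x,y)+\mu(y,x)>0$ for $x\ne y$. A *metric* is a symmetric directed metric. In the problem $\overrightarrow{0}\text{-Ext}[\mu]$ we are given $V\supseteq T$ and $c:V^2\to\mathbb Q_{\ge0}$. We minimize $\sum c(x,y)\mu(\gamma(x),\gamma(y))$ over all maps $\gamma:V\to T$ that fix $T$ pointwise.

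Put
$$I_\mu(x,y)=\{z:\mu(x,z)+\mu(z,y)=\mu(x,y)\},$$
$$I(x,y)=I_\mu(x,y)\cap I_\mu(y,x),\qquad I^\circ(x,y)=I(x,y)\setminus\{x,y\}.$$
We use the following terminology, mostly from [HM].

- A *median* of $x,y,z$ is a point of $I(x,y)\cap I(y,z)\cap I(z,x)$. We call $\mu$ *modular* if every triple has a median.
- The graph $H_\mu$ joins $x\neq y$ if $I_\mu(x,y)$ or $I_\mu(y,x)$ equals $\{x,y\}$. A *square* is a 4-cycle, listed in cyclic order.
- $\mu$ is *directed orbit-invariant* if $\mu(u,v)=\mu(u',v')$ for every square $u,v,v',u'$.
- An orientation of $H_\mu$ is *admissible* if $u\to v\iff u'\to v'$ for every square $u,v,v',u'$. We write $x\preceq y$ if there is a directed path from $x$ to $y$, and call $x,y$ *comparable* if $x\preceq y$ or $y\preceq x$.
- The *ratio* of $x\ne y$ is $R(x,y)=\mu(x,y)/\mu(y,x)\in[0,\infty]$. The pair $\{x,y\}$ is *biased* if $R(x,z)>R(z,y)$ for all $z\in I^\circ(x,y)$, or $R(x,z)<R(z,y)$ for all $z\in I^\circ(x,y)$.

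### Previous results

For symmetric $\mu$, the problem is polynomial if $\mu$ is modular and $H_\mu$ has an admissible orientation (Hirai [H]). Otherwise it is strongly NP-hard (Karzanov [K]).

For directed $\mu$, Hirai and Mizutani [HM] proved strong NP-hardness in each of four cases:

- $\mu$ is not modular;
- $H_\mu$ has no admissible orientation;
- $\mu$ is not directed orbit-invariant;
- there is a *biased non-collinear triple*, that is, three pairwise biased points, none in the interval of the other two.

They proved tractability for directed orbit-invariant metrics on covering graphs of modular lattices, and for stars without a biased non-collinear triple.

Dvorak and Kolmogorov [DK] extended the symmetric classification in another direction. They allow extra unary costs $\min_{u\in U}\mu(u,\cdot)$ for $U$ in a fixed family $F$, and they classify the case in which every $U$ has two elements. The problem is then tractable exactly when $\mu$ is modular and some admissible orientation makes every pair in $F$ comparable.

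All these problems fall under the abstract dichotomy of Thapper and Živný [TZ] for finite-valued constraint satisfaction problems (CSPs). Its criterion is the existence of a fractional polymorphism, tested by the ellipsoid method. It does not describe the tractable metrics, and finding such a description is the aim of [HM].

### New results

**Theorem A.** *Let $\mu$ be a directed metric. Then $\overrightarrow{0}\text{-Ext}[\mu]$ is solvable in polynomial time if*

1. *$\mu$ is modular,*
2. *$\mu$ is directed orbit-invariant, and*
3. *$H_\mu$ has an admissible orientation in which every biased pair is comparable.*

*Otherwise it is strongly NP-hard. The conditions can be tested with $O(|T|^4)$ arithmetic operations.*

Both directions go beyond [HM]. In particular, the four hardness conditions above are not exhaustive even on trees (Section 7).

For the general theorem, let $\rho$ be a metric on $T$ and let $\Phi$ be a finite set of functions $f:T^{k_f}\to\mathbb Q$. Put
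$$\Gamma=\Phi\cup\{\rho\}\cup\{\rho(t,\cdot):t\in T\}.$$
The problem $\mathrm{Ext}[\rho,\Phi]$ is to minimize a nonnegative rational combination of functions of $\Gamma$, each applied to a tuple of variables ranging over $T$.

Give $T^k$ the metric $\rho(x,y)=\sum_i\rho(x_i,y_i)$. Its intervals are products of intervals, and its graph is the Cartesian power $H_\rho^k$. If $\rho$ is modular, so is this metric. An admissible orientation of $H_\rho$ induces one of $H_\rho^k$, whose order is the product order.

For $f:T^k\to\mathbb R$ and $x\ne y$, define the *chord*
$$f_{xy}(z)=f(x)+\frac{\rho(x,z)}{\rho(x,y)}\bigl(f(y)-f(x)\bigr)\qquad(z\in I(x,y)).$$
A pair $\{x,y\}$ of distinct nonadjacent points is *critical* for $f$ if one of the following holds:

- **(C1)** $f(z)>f_{xy}(z)$ for every $z\in I^\circ(x,y)$;
- **(C2)** $f(x)+f(y)<f(p)+f(q)$ for some square $x,p,y,q$.

Critical pairs do not depend on an orientation. We call $f$ *convex* for an admissible orientation if all its critical pairs are comparable.

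**Theorem B.** *Suppose that $\rho$ is modular and that some admissible orientation of $H_\rho$ makes every $f\in\Phi$ convex. Then the basic LP relaxation of $\mathrm{Ext}[\rho,\Phi]$ is exact, and the problem is solvable in polynomial time. Otherwise the problem is strongly NP-hard. The condition can be tested with $O(|T|^4+\sum_f|T|^{4k_f})$ arithmetic operations.*

This includes the problem of [DK] for arbitrary families $F$. It also extends to costs that take the value $\infty$ (Section 7).

The main step is Theorem C in Section 3, which shows that convexity is equivalent to a system of linear inequalities. These are Hirai's inequalities for submodularity on modular semilattices. The polygon construction in Lemma 3 and the path improvement in Lemma 6 are also adapted from [H]. Orientations that make prescribed pairs comparable come from [DK], and the relation on arcs in Section 5 is in the spirit of [KZ]. The key new point is Proposition 5: a smallest violation of the inequalities is always a critical pair.

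## 2. Preliminaries

### Results we use

**Fact 1** (Bandelt [B]; see [DK, §2]). If $\rho$ is a modular metric, then $H=H_\rho$ is bipartite, opposite edges of a square have equal length, and $\rho$ has the same intervals and shortest paths as the unit-length path metric $d_H$.

**Fact 2** (Hirai [H, §§2, 4]; see [DK, §2]). Let $\rho$ be modular, with an admissible orientation.

- (a) The relation $\preceq$ is a partial order. Two points with a common lower bound have a meet $\wedge$. Two points with a common upper bound have a join $\vee$.
- (b) Each set $\{z:z\succeq p\}$ contains the interval $I(x,y)$ of any two of its points, and it is a modular semilattice. That is, each order interval $[p,q]$ is a modular lattice, and any three points of the set that are pairwise bounded above have a common upper bound.
- (c) If edges $uv,u'v'$ satisfy $d_H(u,u')=d_H(v,v')=d_H(u,v')-1=d_H(v,u')-1$, then $u\to v\iff u'\to v'$.

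Reversing the orientation gives the dual of (b).

**Fact 3** (Karzanov [K]). If the metric $\rho$ is not modular, then $\mathrm{Ext}[\rho,\emptyset]$ is strongly NP-hard.

**Fact 4** (Thapper and Živný [TZ, §3], with [KTZ]). Let $\Gamma$ be a finite set of rational-valued cost functions on $T$. Suppose every $t\in T$ is the unique minimizer of a unary function in $\Gamma$, so that $\Gamma$ is a core. Let $\Gamma_c$ consist of the functions obtained from $\Gamma$ by fixing some (possibly no) arguments to constants. Then one of the following holds.

- The basic LP relaxation is exact for $\Gamma$, and optimal solutions can be found in polynomial time.
- For some $a\ne b$, the set of minimizers of some instance over $\Gamma_c$, projected onto two variables, is $\{(a,b),(b,a)\}$.

### Heights and intervals

Until the end of Section 4, $\rho$ is a modular metric with a fixed admissible orientation. All statements apply equally to the powers $T^k$. An *arc* is an ordered pair of adjacent points.

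**Lemma 1.** *Let $\theta$ be a real function on arcs. Suppose $\theta(v,u)=-\theta(u,v)$ for every arc, and $\theta(u,v)=\theta(u',v')$ for every square $u,v,v',u'$. Then $\theta(u,v)=\pi(v)-\pi(u)$ for some $\pi:T\to\mathbb R$.*

*Proof.* Fix $t$, and let $\pi(x)$ be the sum of $\theta$ along a shortest path from $t$ to $x$. We show by induction on $d_H(t,x)$ that this is well defined. Suppose two such paths reach $x$ through $u\ne u'$. A median $m$ of $t,u,u'$ is a common neighbor of $u,u'$ with $d_H(t,m)=d_H(t,x)-2$. The square $m,u,x,u'$ gives
$$\theta(m,u)+\theta(u,x)=\theta(m,u')+\theta(u',x),$$
as required. Since $H$ is bipartite, every edge is the last edge of a shortest path from $t$. ∎

By Lemma 1 there is a *height function* $h$ with $h(v)-h(u)=\rho(u,v)$ whenever $u\to v$. We always have $h(y)-h(x)\le\rho(x,y)$, and a directed path from $x$ to $y$ has length $h(y)-h(x)$. Hence
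$$x\preceq y\iff h(y)-h(x)=\rho(x,y).$$
In that case every shortest path from $x$ to $y$ is directed, and $I(x,y)=[x,y]$.

Every square has the form $p\to x\to q$, $p\to y\to q$, with $x,y$ incomparable. Consider the condition

**(L1)** $f(p)+f(q)\le f(x)+f(y)$ for every such square.

Condition (L1) says exactly that all (C2) pairs of $f$ are comparable. It implies
$$f(x\wedge y)+f(x\vee y)\le f(x)+f(y)\tag{1}$$
whenever the meet and join exist. This is standard (see [HM, §2.3]). Take maximal chains $(x_i)$ and $(y_j)$ from $x\wedge y$ to $x$ and to $y$. In the modular lattice $[x\wedge y,x\vee y]$ the points $x_i\vee y_j$ form a grid of squares, and we sum (L1) over the grid. Applying this to $\pm h$ shows that $h$ satisfies (1) with equality.

If $u\wedge w$ exists, a median of $u,w,u\wedge w$ is a common lower bound of $u,w$ above $u\wedge w$, so it equals $u\wedge w$. Thus
$$\rho(u,w)=h(u)+h(w)-2h(u\wedge w).\tag{2}$$
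Comparing heights shows that $u\wedge w$ is the only common lower bound of $u,w$ in $I(u,w)$.

Now let $p=x\wedge y$, and write $|z|=h(z)-h(p)$ for $z\succeq p$. Call $(a,b)\in[p,x]\times[p,y]$ *compatible* if $a\vee b$ exists.

**Lemma 2.** *The map $(a,b)\mapsto a\vee b$ is a bijection from the compatible pairs onto $I(x,y)$, with inverse $z\mapsto(z\wedge x,z\wedge y)$. Moreover,*
$$|a\vee b|=|a|+|b|,\qquad \rho(x,a\vee b)=|x|-|a|+|b|.\tag{3}$$

*Proof.* The first formula is equality in (1) for $h$, since $a\wedge b=p$.

For $z\succeq p$, formula (2) gives
$$\rho(x,z)+\rho(z,y)-\rho(x,y)=2\bigl(|z|-|z\wedge x|-|z\wedge y|\bigr).$$
So $z\in I(x,y)$ if and only if $z=(z\wedge x)\vee(z\wedge y)$. By Fact 2(b), all points of $I(x,y)$ lie above $p$.

If $(a,b)$ is compatible and $z=a\vee b$, then
$$|z|=|a|+|b|\le|z\wedge x|+|z\wedge y|\le|z|.$$
Thus $a=z\wedge x$ and $b=z\wedge y$. The second formula now follows from (2). ∎

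## 3. Convexity is a system of linear inequalities

Let $x,y$ be incomparable. Call $(x,p,y)$ a *lower corner* if $p=x\wedge y$ and $h\le h_{xy}$ on $I(x,y)$. By (3), this inequality is equivalent to
$$\frac{|a|}{|x|}+\frac{|b|}{|y|}\le1\quad\text{for all compatible }(a,b).\tag{4}$$
Such pairs $x,y$ are called antipodal in [H]. A *corner* is a lower corner for the given orientation or for its reverse. Consider the condition

**(L2)** $f(p)\le f_{xy}(p)$ for every corner $(x,p,y)$.

**Theorem C.** *A function is convex if and only if it satisfies (L1) and (L2). In particular, nonnegative combinations of convex functions are convex.*

We prove "only if" in this section and "if" in the next.

**Lemma 3.** *Let $p=x\wedge y$. Suppose that $f$ satisfies (L1), and satisfies (L2) for all lower corners $(u,q,u')$ with $\rho(u,u')\le\rho(x,y)$. Let $g=f+c\,\rho(x,\cdot)+c'$ on $I(x,y)$, where $c,c'\in\mathbb R$. Then there are a compatible pair $(a^*,y)$ and a number $r\ge0$ such that*
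$$g(a^*)\le g(x)+r\Bigl(g(y)-\min_{[p,y]}g\Bigr).\tag{5}$$
*Moreover, if $\kappa>0$ satisfies $|a|+\kappa|b|\le\kappa|y|$ for all compatible $(a,b)$, then $a^*=p$ and $r\le\kappa$.*

*Proof.* **Step 1: two chains.** Let $S\subset\mathbb R^2$ be the finite set of points $(|a|,|b|)$ with $(a,b)$ compatible. For $\tau>0$, let $S_\tau$ be the set of maximizers of $s+\tau t$ over $(s,t)\in S$.

Let $r_1<\dots<r_m$ be the values of $\tau$ with more than one maximizer; possibly $m=0$. Put $r_0=0$ and $r_{m+1}=\infty$. For $r_i<\tau<r_{i+1}$, the set $S_\tau$ is a single point independent of $\tau$. Choose a compatible pair $(a_i,b_i)$ representing it. Then $a_0=x$ and $b_m=y$. Within $S_{r_i}$, the pair $(a_{i-1},b_{i-1})$ gives the largest first coordinate, and $(a_i,b_i)$ gives the largest second coordinate.

By Fact 2(b), the pairs
$$(a_{i-1}\vee a_i,\ b_{i-1}\wedge b_i),\qquad(a_{i-1}\wedge a_i,\ b_{i-1}\vee b_i)$$
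are compatible. Their points in $S$ have the same sum as the points of $(a_{i-1},b_{i-1})$ and $(a_i,b_i)$, so both lie in $S_{r_i}$. Extremality now gives $a_i\preceq a_{i-1}$ and $b_{i-1}\preceq b_i$. The numbers
$$\alpha_i=|a_{i-1}|-|a_i|,\qquad\beta_i=|b_i|-|b_{i-1}|$$
satisfy $\alpha_i=r_i\beta_i>0$.

**Step 2: corners.** Put $u_i=a_i\vee b_i$ and $q_i=a_i\vee b_{i-1}$. Then $q_i$ lies below $u_{i-1}$ and $u_i$, at distances $\alpha_i$ and $\beta_i$ respectively. By (3),
$$\rho(x,u_i)-\rho(x,u_{i-1})=\alpha_i+\beta_i.$$
So $x,u_{i-1},q_i,u_i,y$ lie in this order on a shortest path. In particular $q_i=u_{i-1}\wedge u_i$, the points $u_{i-1},u_i$ are incomparable, and $I(u_{i-1},u_i)\subseteq I(x,y)$.

For $z=a\vee b\in I(x,y)$, formula (3) gives
$$2(|a|+r_i|b|)=(1+r_i)|z|+(r_i-1)\bigl(\rho(x,z)-|x|\bigr).$$
This function of $z$ is maximized at both $u_{i-1}$ and $u_i$, so on $I(u_{i-1},u_i)$ it is at most its chord. On that interval $\rho(x,\cdot)$ equals its own chord. Hence $h\le h_{u_{i-1}u_i}$ there, and $(u_{i-1},q_i,u_i)$ is a lower corner.

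**Step 3: summation.** For this corner, (L2) reads
$$f(q_i)-f(u_{i-1})\le r_i\bigl(f(u_i)-f(q_i)\bigr).$$
By Lemma 2, the points $a_{i-1},q_i$ have meet $a_i$ and join $u_{i-1}$. Likewise $b_i,q_i$ have meet $b_{i-1}$ and join $u_i$. So (1) gives
$$f(a_i)-f(a_{i-1})\le f(q_i)-f(u_{i-1}),\qquad f(u_i)-f(q_i)\le f(b_i)-f(b_{i-1}).$$
Therefore
$$f(a_i)-f(a_{i-1})\le r_i\bigl(f(b_i)-f(b_{i-1})\bigr).$$
The function $\rho(x,\cdot)$ satisfies this with equality, because $\alpha_i=r_i\beta_i$. Hence $g$ satisfies it too. Summation by parts yields
$$g(a_m)-g(x)\le\sum_{i=1}^m(r_i-r_{i-1})\bigl(g(y)-g(b_{i-1})\bigr)\le r_m\Bigl(g(y)-\min_{[p,y]}g\Bigr).$$
Take $a^*=a_m$ and $r=r_m$.

Finally, the hypothesis on $\kappa$ applied to $(a_m,y)$ gives $a_m=p$. If $m\ge1$, applying it to $(a_{m-1},b_{m-1})$ gives $\alpha_m\le\kappa\beta_m$, that is, $r_m\le\kappa$. ∎

**Lemma 4.** *Let $f,x,y$ be as in Lemma 3, with $x,y$ incomparable. Then $f(z)\le f_{xy}(z)$ for some $z\in I^\circ(x,y)$.*

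*Proof.* Otherwise $g=f-f_{xy}$ vanishes at $x,y$ and is positive on $I^\circ(x,y)$. By (5), $g(a^*)\le0$. Since $a^*\preceq x$, this forces $a^*=x$. So $q=x\vee y$ exists. Both $p$ and $q$ lie in $I^\circ(x,y)$, and $\rho(x,p)+\rho(x,q)=\rho(x,y)$ by (3). Hence
$$0<g(p)+g(q)=f(p)+f(q)-f(x)-f(y),$$
contradicting (1). ∎

**Proposition 5.** *Every convex function satisfies (L1) and (L2).*

*Proof.* Let $f$ be convex. We have already noted that (L1) holds. Suppose (L2) fails, and choose a violating corner $(x,p,y)$ with $\rho(x,y)$ minimum. After reversing the orientation if necessary, it is a lower corner. Put $g=f-f_{xy}$, so that
$$g(x)=g(y)=0<g(p).$$
We will show that $g>0$ on $I^\circ(x,y)$. Then $\{x,y\}$ is an incomparable critical pair, which is a contradiction.

Define
$$A=-\min_{[p,x]}g\ge0,\qquad B=-\min_{[p,y]}g\ge0,\qquad\kappa=|x|/|y|.$$
Let $a\in[p,x]\setminus\{x\}$. Then $a\wedge y=p$ and $\rho(a,y)<\rho(x,y)$. On $I(a,y)\subseteq I(x,y)$, the chord $f_{xy}$ is an affine function of $\rho(a,\cdot)$. By minimality, Lemma 3 therefore applies to $g$ and the pair $a,y$.

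Every compatible pair for $a,y$ is compatible for $x,y$, so (4) supplies the hypothesis on $\kappa$. We obtain the first inequality below, and the second follows by symmetry:
$$\begin{aligned}g(p)&\le g(a)+\kappa B&&\text{for }a\in[p,x]\setminus\{x\},\\ g(p)&\le g(b)+A/\kappa&&\text{for }b\in[p,y]\setminus\{y\}.\end{aligned}\tag{6}$$

Suppose $A>0$. The minimum defining $A$ is then attained at some $a\ne x$, and (6) gives $A<\kappa B$. So $B>0$, and in the same way $B<A/\kappa$. This is a contradiction. Thus $A=0$, and symmetrically $B=0$. By (6),
$$g(a)\ge g(p)>0\qquad\text{for all }a\in[p,x]\setminus\{x\}.\tag{7}$$

Now suppose some $z\in I^\circ(x,y)$ has $g(z)\le0$, and choose one closest to $x$. We have $z\succeq p$, so (7) excludes $z\preceq x$. If $z\succeq x$, then $z=x\vee b$ for a compatible pair $(x,b)$, and (4) forces $b=p$ and $z=x$.

Thus $x,z$ are incomparable, have a common lower bound, and satisfy $\rho(x,z)<\rho(x,y)$. Lemma 4 gives $z'\in I^\circ(x,z)$ with
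$$f(z')\le f_{xz}(z')\le f_{xy}(z').$$
This contradicts the choice of $z$. ∎

## 4. Properties of convex functions

A *zigzag* is a finite sequence of points in which consecutive terms are comparable.

**Lemma 6.** *If $f$ satisfies (L1) and (L2), then any two minimizers of $f$ are joined by a zigzag of minimizers.*

*Proof.* First let $u\ne w$ have a common lower bound or a common upper bound. We claim that they are joined by a zigzag whose interior terms $z$ lie in $I^\circ(u,w)$ and satisfy $f(z)\le f_{uw}(z)$.

We use induction on $d_H(u,w)$. The claim is trivial if $u,w$ are comparable. Otherwise Lemma 4 or its dual gives $z\in I^\circ(u,w)$ with $f(z)\le f_{uw}(z)$. By Fact 2(b), the common bound of $u,w$ also bounds $z$. Apply induction to $u,z$ and to $z,w$. Their chords are at most $f_{uw}$, so the concatenated zigzag proves the claim.

Now choose a zigzag $z_0,\dots,z_n$ between the two minimizers. Minimize first $M=\max_i f(z_i)$, and then the number of terms with value $M$. A zigzag exists because $H$ is connected.

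Suppose $M>\min f$, and let $i$ be the first index with $f(z_i)=M$. Then $0<i<n$, $f(z_{i-1})<M$ and $f(z_{i+1})\le M$. If $z_{i-1},z_{i+1}$ are comparable, delete $z_i$. Otherwise $z_i$ is a common lower or upper bound for them, and the claim lets us replace $z_i$ by terms of value less than $M$. Both cases contradict the choice of the zigzag. ∎

**Lemma 7.** *Convexity is preserved by permuting arguments, fixing an argument to a constant, and adding a dummy argument.*

*Proof.* Permutations are clear. A fiber $T^{k-1}\times\{t\}$ contains the intervals between its points, so a critical pair of a restriction is critical for the original function.

Now let $f$ be convex and $\tilde f(x,s)=f(x)$. Consider a (C1) pair $(x,s),(y,t)$ of $\tilde f$. We have $x\ne y$, since otherwise $\tilde f$ is constant on the interval. If also $s\ne t$, then $(x,t)$ and $(y,s)$ are interior points of the interval. Their function values sum to $f(x)+f(y)$, and so do their chord values, contradicting (C1). Hence $s=t$, and $\{x,y\}$ is critical for $f$ and so comparable.

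A square lies in a fiber $T^k\times\{s\}$, lies in a fiber $\{x\}\times T$, or is a product of an edge from each factor. In the last two cases its two diagonals have equal $\tilde f$-sums. So (C2) pairs also come from $f$. ∎

**Lemma 8.** *The function $D(x_1,x_2)=\rho(x_1,x_2)$ is convex on $T^2$. Consequently each $\rho(t,\cdot)$ is convex.*

*Proof.* Along an edge of $H^2$, the function $D$ changes by exactly plus or minus the length of that edge. This is because a median of $u,v,t$, for an edge $uv$, is $u$ or $v$.

*(C1) pairs.* Let $X=(x_1,x_2)$ and $Y=(y_1,y_2)$ satisfy (C1). Since $D$ is 1-Lipschitz, every $Z\in I^\circ(X,Y)$ satisfies
$$D(Z)>D_{XY}(Z)\ge D(X)-\rho(X,Z).$$
Passing through one such $Z$ also gives $D(Y)>D(X)-\rho(X,Y)$.

If $m$ is a median of $x_1,y_1,x_2$, then $Z=(m,x_2)\in I(X,Y)$ has $D(Z)=D(X)-\rho(X,Z)$. Hence $m=x_1$. Put $l_i=\rho(x_i,y_i)$. This argument and its three symmetric versions give
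$$\begin{aligned}\rho(y_1,x_2)&=l_1+D(X)=l_2+D(Y),\\ \rho(x_1,y_2)&=l_2+D(X)=l_1+D(Y).\end{aligned}\tag{8}$$
Thus $l_1=l_2>0$ and $D(X)=D(Y)$.

Suppose $z_1\in I^\circ(x_1,y_1)$, and let $z_2$ be a median of $z_1,x_2,y_2$. Then $(z_1,z_2)\in I^\circ(X,Y)$ and
$$2\rho(z_1,z_2)=\rho(z_1,x_2)+\rho(z_1,y_2)-l_2\le l_1+D(X)+D(Y)-l_2=2D(X).$$
This contradicts (C1). So $x_1y_1$ is an edge, and likewise so is $x_2y_2$. By Fact 1, the betweenness relations (8) also hold for $d_H$. Fact 2(c) then shows that $X,Y$ are comparable.

*(C2) pairs.* Let $X,P,Y,Q$ be a square with $D(X)+D(Y)<D(P)+D(Q)$. The differences $D(P)-D(X)$ and $D(Q)-D(Y)$ have equal absolute value and positive sum, so both are positive. The same holds with $P,Q$ exchanged. Therefore $D(P)$ and $D(Q)$ both exceed $\max(D(X),D(Y))$. If $X,Y$ have no other common neighbor, they satisfy (C1), and we are done.

The remaining case follows from a fact valid in every admissible orientation:
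$$\text{two points with three common neighbors are comparable.}\tag{9}$$
Indeed, if they are incomparable, each common neighbor has both connecting edges pointing in, or both pointing out. Two of the three neighbors are of the same kind, and their square violates admissibility.

The last assertion of the lemma follows from Lemma 7. ∎

*Proof of Theorem C.* Proposition 5 gives one direction. For the other, note that for any $f$ and any (C1) pair $\{x,y\}$ of $f$, there are $c,c'\ge0$ with
$$\operatorname{argmin}\bigl(f+c\,\rho(x,\cdot)+c'\rho(y,\cdot)\bigr)=\{x,y\}.\tag{10}$$
To see this, take $c'-c=(f(y)-f(x))/\rho(x,y)$, with both numbers large. The minimizers then lie in $I(x,y)$, where the function equals $f-f_{xy}$ plus a constant.

If $f$ satisfies (L1) and (L2), so does the function in (10), by Lemma 8 and Proposition 5. Lemma 6 shows that $x,y$ are comparable. The (C2) pairs are comparable by (L1). ∎

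## 5. Proof of Theorem B

### Tractability

Fix an admissible orientation making $\Phi$ convex. By Lemmas 7 and 8, all functions in $\Gamma_c$ are convex.

Consider an instance over $\Gamma_c$. If a variable $z$ occurs twice in a term, replace one occurrence by a new variable $z'$ and add $N\rho(z,z')$. For large $N$, the minimizers projected onto the original variables are unchanged. So we may assume that no term repeats a variable.

By Lemma 7 and Theorem C, the objective function is convex on $T^n$. By Lemma 6, its minimizers are connected by zigzags of minimizers.

Suppose their projection onto two variables were $\{(a,b),(b,a)\}$ with $a\ne b$. Then two comparable minimizers would project to $(a,b)$ and $(b,a)$. This gives $a\preceq b\preceq a$, which is impossible. Fact 4 completes the proof.

### Hardness

By Fact 3, we may assume that $\rho$ is modular. We show that either the problem is strongly NP-hard or the required orientation exists.

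Call a relation *definable* if it is a projection of the set of minimizers of an instance of $\mathrm{Ext}[\rho,\Phi]$. We use three simple properties.

- Projections and nonempty conjunctions of definable relations are definable. For a conjunction, add the instances, keeping their auxiliary variables disjoint.
- If $S$ is definable and $g$ is an objective function on its variables, then $\operatorname{argmin}_S g$ is definable. Add $g$ to a large multiple of the instance defining $S$.
- Every interval $I(x,y)\subseteq T^k$ is definable, using $\rho(x,\cdot)+\rho(y,\cdot)$. In particular every edge is definable.

For arcs of $H$, write
$$(u,v)\sim(u',v')\iff\{(u,u'),(v,v')\}\text{ is definable}.$$
This relation is symmetric. It is transitive by conjunction and projection. It is reflexive, as we see by minimizing $\rho$ over $\{u,v\}^2$. It is also preserved by reversing both arcs. For a square $u,v,v',u'$, minimizing $\rho$ over $\{u,v\}\times\{u',v'\}$ shows that $(u,v)\sim(u',v')$.

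**Case 1: some arc $(u,v)$ is equivalent to its reverse.** Then $\{(u,v),(v,u)\}$ is definable, and we reduce from unweighted Max-Cut.

For each vertex $i$ of a graph with edge set $E$, take variables $w_i,w_i'$. Force $(w_i,w_i')\in\{(u,v),(v,u)\}$ by a copy of the fixed defining instance, with weight a sufficiently large constant times $|E|$. For each edge $ij$, add $\rho(w_i,w_j')$. This term is $0$ if $w_i\ne w_j$, and $\rho(u,v)$ otherwise. Optimal solutions therefore give maximum cuts, and the problem is strongly NP-hard.

**Case 2: no arc is equivalent to its reverse.** Reversal pairs up the equivalence classes. Choosing one class from each pair gives an admissible orientation.

We first show that *every definable two-point set $\{x,y\}\subseteq T^k$ is comparable*. Let $(u,v)$ be an arc traversed by a shortest path from $x_i$ to $y_i$. Over $(z,w)\in\{x,y\}\times\{u,v\}$, minimize
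$$\rho(z_i,w)+\frac{\rho(x_i,u)}{\rho(x_i,y_i)}\,\rho(x_i,z_i)+\frac{\rho(y_i,v)}{\rho(x_i,y_i)}\,\rho(y_i,z_i).$$
The value is $\rho(x_i,u)+\rho(y_i,v)$ at $(x,u)$ and at $(y,v)$. It is larger by $\rho(u,v)$ at the other two points. So $\{(x,u),(y,v)\}$ is definable.

By conjunction and projection, all such arcs, over all coordinates $i$, are equivalent. Either all of them were chosen or all their reverses were. Hence $x\preceq y$ or $y\preceq x$.

Now let $\{x,y\}$ be critical for some $f\in\Phi$. A (C1) pair is definable by (10). A (C2) pair with three common neighbors is comparable by (9).

In the remaining case, $I(x,y)$ is exactly the square $x,p,y,q$ in (C2). Identify it with $\{0,1\}^2$, with coordinates $s,t$ and side lengths $\alpha,\beta$. Up to constants, the distances from its four vertices are the four functions $\pm\alpha s\pm\beta t$. Their nonnegative combinations give every linear function of $(s,t)$.

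We can therefore add such a combination to $f$ to get $g$ with $g(x)=g(y)$ and $g(p)=g(q)$. By (C2), $g(x)<g(p)$. So $\{x,y\}$ is definable, and hence comparable. Thus every $f\in\Phi$ is convex.

### Testing the condition

We can test modularity and list all squares in $O(|T|^4)$ operations. For each $f$, direct enumeration finds its critical pairs, with one shortest path for each, in $O(|T|^{4k_f})$ operations.

Introduce one Boolean variable for the direction of each edge of $H$. Admissibility is a set of two-variable equations over $\mathbb F_2$. A pair is comparable exactly when consecutive edges of its chosen shortest path point the same way along that path, which is again a set of such equations. Graph search solves the system in linear time. ∎

## 6. Proof of Theorem A

Put
$$\rho(x,y)=\tfrac12\bigl(\mu(x,y)+\mu(y,x)\bigr),\qquad\Phi=\{\mu\}\cup\{\mu(t,\cdot),\,\mu(\cdot,t):t\in T\}.$$
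Then $\overrightarrow{0}\text{-Ext}[\mu]$ and $\mathrm{Ext}[\rho,\Phi]$ have the same objective functions, up to additive constants. The intervals of $\rho$ are the sets $I(x,y)$, so $\mu$ is modular if and only if $\rho$ is. By Theorem B, we may assume that both are modular.

If $z\in I_\mu(x,y)$ and $m$ is a median of $x,y,z$, then
$$\mu(x,y)=\mu(x,m)+\mu(m,z)+\mu(z,m)+\mu(m,y)=\mu(x,y)+2\rho(m,z).$$
So $z=m$. Hence $I_\mu(x,y)=I(x,y)$ and $H_\mu=H_\rho$.

Let $\sigma(u,v)=\mu(u,v)/\rho(u,v)$. This is a strictly increasing function of $R(u,v)\in[0,\infty]$. For $z\in I^\circ(x,y)$, the function $\mu(x,\cdot)$ has average slope $\sigma(x,z)$ from $x$ to $z$, and $\sigma(z,y)$ from $z$ to $y$. It therefore exceeds its chord at $z$ exactly when $R(x,z)>R(z,y)$. The function $\mu(\cdot,x)=2\rho(x,\cdot)-\mu(x,\cdot)$ exceeds its chord exactly when $R(x,z)<R(z,y)$. So, for nonadjacent $x,y$,
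$$\{x,y\}\text{ is biased}\iff\{x,y\}\text{ satisfies (C1) for }\mu(x,\cdot)\text{ or }\mu(\cdot,x).\tag{11}$$
Adjacent pairs are always comparable. It remains to show that conditions 2 and 3 hold if and only if some admissible orientation makes $\Phi$ convex.

**Necessity.** Suppose such an orientation exists. Condition 3 follows from (11).

On a square $u,v,v',u'$, the functions $\mu(u,\cdot)$ and $\mu(\cdot,v')$ have constant sum. Both satisfy (L1), so both satisfy it with equality. For the first function this gives
$$\mu(u,v)+\mu(u,u')=\mu(u,v')=\mu(u,u')+\mu(u',v').$$
Hence $\mu(u,v)=\mu(u',v')$, which is condition 2.

**Sufficiency.** Suppose conditions 2 and 3 hold, and fix an orientation as in condition 3. Apply Lemma 1 to $\theta(u,v)=\frac12(\mu(u,v)-\mu(v,u))$. A $\rho$-shortest path is $\mu$-shortest in both directions, so summing along it gives
$$\mu(x,y)=\rho(x,y)+\pi(y)-\pi(x)\qquad(x,y\in T).\tag{12}$$
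The functions $\pm\pi$ have no (C2) pairs, because $\pi$ has equal increments on opposite sides of a square. By (11) and (12), their (C1) pairs are biased, hence comparable. So $\pi$ and $-\pi$ are convex. By (12), Theorem C and Lemmas 7 and 8, every function in $\Phi$ is convex.

Finally, all biased pairs can be listed in $O(|T|^3)$ operations. The system of equations from Section 5 then tests condition 3 in $O(|T|^4)$ operations. Conditions 1 and 2 are checked directly within the same bound. ∎

## 7. Consequences and examples

### Trees

Suppose $H_\mu$ is a tree. A *branch* at a vertex $v$ is an edge at $v$ together with everything beyond it. Call two branches at $v$ *matched* if all edges of the first, traversed towards $v$, and all edges of the second, traversed away from $v$, have one and the same ratio.

**Corollary 9.** *Let $H_\mu$ be a tree. Then $\overrightarrow{0}\text{-Ext}[\mu]$ is polynomial if, at every vertex, any three branches include two that are matched. Otherwise it is strongly NP-hard.*

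For stars this is the dichotomy of [HM].

*Proof.* The value $\mu(x,y)$ is the directed length of the tree path from $x$ to $y$. So conditions 1 and 2 hold, and every orientation is admissible.

A path through $v$ between matched branches has constant edge ratio, so its ends are not biased. For two unmatched branches, take a minimal path that contains both of their first edges and has nonconstant edge ratio. The ratio changes at exactly one vertex of this path, so its ends are biased.

Condition 3 therefore says that, for any two unmatched branches at $v$, exactly one of their first edges points to $v$. Let $G_v$ be the graph of unmatched pairs of branches at $v$. Working outwards from a root, we see that such an orientation exists if and only if every $G_v$ is bipartite.

It remains to show that a triangle-free $G_v$ is bipartite. Two branches are matched exactly when their outward ratios are constant and reciprocal. So each component of the complement of $G_v$ is complete or complete bipartite. If $G_v$ is triangle-free, there are at most two such components. If there are two, each is independent in $G_v$. If there is one, $G_v$ is edgeless or is a disjoint union of two cliques, each of size at most two. In all cases $G_v$ is bipartite. ∎

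**Example 1: the conditions of [HM] are not exhaustive.** Take the tree with center $r$ and legs $rx_1x_2$, $ry_1y_2$ and $rz$. Give every arc length $1$, except that $\mu(x_1,x_2)=\mu(y_2,y_1)=2$. No two branches at $r$ are matched, so the problem is strongly NP-hard.

A non-collinear triple takes one point other than $r$ from each leg. The pairs $\{z,x_1\}$ and $\{z,y_1\}$ are not biased. Neither is $\{x_2,y_2\}$, since $R(x_2,r)=R(r,y_2)=2/3$. So none of the four hardness conditions of [HM] applies.

**Example 2: the graph and its edge ratios do not determine the complexity.** Take a square $a,b,c,d$, with pendant vertices $x,w$ at $a$ and $y$ at $c$. Assign lengths as follows, and let $\mu$ be the shortest-path distance.

- The arcs $(w,a),(a,d),(b,c),(c,y)$ have length $3$, and their reverses have length $1$.
- The edges $ab$ and $cd$ have length $2$ in both directions.
- The edge $xa$ has rational length $\lambda>0$ in both directions.

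Conditions 1 and 2 hold. Checking the fourteen nonadjacent pairs shows that the biased ones are $\{x,w\}$, $\{x,d\}$, $\{w,b\}$, $\{d,y\}$, and possibly $\{x,y\}$. The last pair is biased exactly when
$$R(x,d)=\frac{\lambda+3}{\lambda+1}<\frac53=R(d,y),$$
that is, when $\lambda>2$.

Up to reversal, exactly one admissible orientation makes the first four pairs comparable:
$$x\to a,\quad a\to w,\quad a\to d,\quad b\to a,\quad b\to c,\quad c\to d,\quad y\to c.$$
In it, $x$ and $y$ are incomparable. The problem is therefore polynomial for $\lambda\le2$ and strongly NP-hard for $\lambda>2$, although no edge ratio depends on $\lambda$.

### Infinite costs

Let $f:T^k\to\mathbb Q\cup\{\infty\}$ be not identically $\infty$. For positive integers $N$, put
$$f^{(N)}(x)=\min_y\bigl(f(y)+N\rho(x,y)\bigr).$$
These functions are finite and increase pointwise to $f$. For large $N$, each value $f^{(N)}(x)$ is affine in $N$, so the critical pairs of $f^{(N)}$ are eventually independent of $N$. Call them the critical pairs of $f$. For finite-valued $f$ this agrees with the earlier definition.

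**Corollary 10.** *With this definition, the dichotomy of Theorem B also holds for functions with values in $\mathbb Q\cup\{\infty\}$.*

*Proof.* Let $\Phi^{(N)}=\{f^{(N)}:f\in\Phi\}$. If the condition fails, then $\mathrm{Ext}[\rho,\Phi^{(N)}]$ is strongly NP-hard for a fixed large $N$. It reduces to $\mathrm{Ext}[\rho,\Phi]$ by introducing the variables $y$ for each term.

Suppose the condition holds. For an instance $J$, let $J_N$ be obtained by replacing each $f$ with $f^{(N)}$. Write $\mathrm{LP}$ for the value of the basic LP relaxation. For large $N$, Theorem B gives
$$\mathrm{opt}(J_N)=\mathrm{LP}(J_N)\le\mathrm{LP}(J)\le\mathrm{opt}(J).$$
Since $\mathrm{opt}(J_N)\to\mathrm{opt}(J)$, the relaxation is exact. It remains exact if we add constraints fixing variables, because their regularizations $N\rho(t,\cdot)$ are convex. An optimal solution can thus be found by fixing variables one at a time. ∎
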